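\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

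\title{Poisson limits for least singular values of random row submatrices and the law of a phase retrieval stability parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_m$ be a real $N_m\times m$ matrix with i.i.d.\ centered entries of variance one. We prove that the numbers
\[
  \sqrt m\binom{N_m}{m}\sigma_{\min}(A_{m,T}),\qquad T\subset[N_m],\quad |T|=m,
\]
converge to a Poisson process of unit intensity, so that their minimum is asymptotically exponential. For entries with a bounded density this holds whenever $N_m-m\to\infty$, with no further moment assumption. When $N_m/m\to\gamma$, a nonzero absolutely continuous component suffices, for all $\gamma$ below an explicit threshold. Above the threshold some submatrix is singular. The theorem also covers complex entries and submatrices with a fixed number of surplus rows. For real phase retrieval from $2m-1$ measurements, it shows that $4^m\omega(A_m)$, where $\omega$ is the Balan--Wang parameter, converges in law to an exponential variable of mean $2\sqrt\pi$.
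\end{abstract}

\begin{keyword}
phase retrieval \sep random matrices \sep least singular value \sep Poisson process \sep universality
\MSC[2020] 60B20 \sep 60G55 \sep 42C15 \sep 15A18
\end{keyword}

\end{frontmatter}

\section{Introduction}

A tall random matrix has a very large number of square row submatrices, and the worst of them is extremely close to singular. The exponential order of its least singular value is known. This paper finds the limit distribution. Although the submatrices overlap heavily, their smallest singular values turn out to behave like independent samples, with a law that depends on the entries only through their variance.

Let $\F\in\{\R,\C\}$ and $d=\dim_\R\F$. Call an $\F$-valued random variable $\xi$ \emph{standardized} if $\EE\xi=0$, $\EE|\xi|^2=1$ and, when $\F=\C$, $\EE\xi^2=0$. With $\xi_j$ independent copies of $\xi$, put
\[
  \rho(\xi)=\sup\bigl\{\PP\{z_1\xi_1+\dots+z_k\xi_k=0\}:\ k\ge1,\ z\in\F^k\setminus\{0\}\bigr\}.
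\]
This number is at most the mass of the largest atom of $\xi$. For $A\in\F^{N\times m}$, write $A_T$ for the submatrix with row set $T$, and for an integer $r\ge0$ let
\[
  M_{m,r}(A)=\min_{T\subset[N],\ |T|=m+r}\sigma_{\min}(A_T).
\]

\begin{theorem}[Poisson limit for row submatrices]\label{thm:main}
Fix $r\ge0$. Let $A_m\in\F^{N_m\times m}$ have independent entries distributed as a standardized variable $\xi$, and let $N_m-m\to\infty$. Assume one of the following.
\begin{itemize}
\item[\textup{(A)}] $\xi$ has a bounded density on $\F$.
\item[\textup{(B)}] The law of $\xi$ has a nonzero absolutely continuous component, $N_m=O(m)$, and $\limsup\rho(\xi)N_m/m<1$.
\end{itemize}
Then the points
\begin{equation}\label{eq:points}
  \binom{N_m}{m+r}\left(\frac{\bigl(\sqrt m\,\sigma_{\min}(A_{m,T})\bigr)^{r+1}}{(r+1)!}\right)^{d},
  \qquad |T|=m+r,
\end{equation}
converge in distribution to the Poisson process of unit intensity on $[0,\infty)$. In particular, for every $u\ge0$,
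\begin{equation}\label{eq:law}
  \PP\left\{\binom{N_m}{m+r}\left(\frac{\bigl(\sqrt m\,M_{m,r}(A_m)\bigr)^{r+1}}{(r+1)!}\right)^{d}>u\right\}\to e^{-u}.
\end{equation}
If instead $\liminf\rho(\xi)N_m/m>1$, then $\PP\{M_{m,r}(A_m)=0\}\to1$.
\end{theorem}

Under (A) the number of rows may exceed $m$ by an arbitrarily slowly growing amount, or grow arbitrarily fast. Under (B) the entries may have atoms or an unbounded density. The last sentence of the theorem shows that the aspect ratio $1/\rho(\xi)$ is then a sharp threshold.

Earlier work concerns the regime $N_m/m\to\gamma>1$. Rademacher and Shu \cite{RS} gave exponential upper and lower bounds for Gaussian entries. Shmalo \cite{Shmalo} proved that $m^{-1}\log M_{m,0}\to-h(\gamma)/d$ in probability for real and complex Gaussian entries, where $h(\gamma)=\gamma\log\gamma-(\gamma-1)\log(\gamma-1)$. Yang, Wen and Shmalo \cite{YWS} extended this rate to real subgaussian entries with bounded density, and left the complex case open. Wen, H\"aggblom and Yang \cite{WHY} obtained the logarithmic rate for the same real ensembles with fixed or moderately growing $r$. H\"aggblom \cite{Haggblom} went beyond the logarithmic scale for real Gaussian entries and $N_m=2m-1$, showing that $\sqrt m\binom{2m-1}{m}M_{m,0}$ and its reciprocal are bounded in probability. For fixed $r$, Theorem \ref{thm:main} implies these logarithmic limits in probability and this tightness statement. To our knowledge the limit law is new even for Gaussian matrices.

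The application is to real phase retrieval, in which $x\in\R^m$ is to be recovered up to sign from $|Ax|$. Balan and Wang \cite{BW} measured the stability of this problem by
\[
  \omega(A)=\min_{S\subset[N]:\ \rank(A_S)<m}\sigma_m(A_{S^c}).
\]
They conjectured that $\omega(A)\le C\max_i\|a_i\|\,b^m$ for every $A\in\R^{(2m-1)\times m}$ with rows $a_i$, where $C$ and $b<1$ are universal. Open Problem 21 of \cite{Randomstrasse} asks for the value of $\omega(A)$ when $A$ is Gaussian. The base $1/4$ was found in \cite{Shmalo} and the order of magnitude in \cite{Haggblom}. We obtain the distribution.

\begin{corollary}[Law of the Balan--Wang parameter]\label{cor:bw}
Fix $r\ge0$. Let $A_m\in\R^{(2m-1+r)\times m}$ have i.i.d.\ standardized entries whose law has a nonzero absolutely continuous component. If $\rho(\xi)<1/2$, then for every $u\ge0$,
\[
  \PP\bigl\{4^m m^{r/2}\omega(A_m)^{r+1}>u\bigr\}\to\exp\left(-\frac{2^{r-1}u}{\sqrt\pi\,(r+1)!}\right).
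\]
For $r=0$, $4^m\omega(A_m)$ thus converges in law to an exponential variable of mean $2\sqrt\pi$. If $\rho(\xi)>1/2$, then $\PP\{\omega(A_m)=0\}\to1$.
\end{corollary}

The proof computes only two moments. We first show that every nearly singular submatrix has delocalized singular vectors. Its least singular value can then be read from a block of bounded size, which is nearly Gaussian. This gives the first two moments of the number of nearly singular submatrices, and shows that their least right singular vectors are almost orthogonal. We then resample the entries inside the cells of a very fine grid. By orthogonality the small singular values move independently, so any limit is mixed Poisson. The two moments force the mixture to be trivial.

Several ideas are borrowed. The reduction to a small block follows the sampling argument of Tao and Vu \cite{TV}. Conditioning on the common rows of two submatrices is used in \cite{Shmalo,Haggblom}. A local limit theorem for densities was proposed for this problem in \cite{Shmalo} and used in \cite{YWS}. Averaging over the row or column to be exposed comes from Rudelson and Vershynin \cite{RV08}. That independent displacements produce mixed Poisson statistics goes back to Dobrushin \cite{Dobrushin}. For one real square subgaussian matrix, the sharp lower tail up to an exponentially small additive error is due to Sah, Sahasrabudhe and Sawhney \cite{SSS}. Our scales can lie below that error.

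\section{Marginal densities and flat null vectors}

Through Section \ref{sec:resample} we assume (A) or (B). Write $A=A_m$, $N=N_m$ and
\[
  n=m+r,\qquad \beta=d(r+1),\qquad \kappa=((r+1)!)^{-d},\qquad L=\binom Nn .
\]
Define the scale $t=t_m$ by
\begin{equation}\label{eq:t}
  L\kappa(\sqrt m\,t)^\beta=1 .
\end{equation}
Since $\min(n,N-n)\to\infty$, both $1/L$ and $t$ are $O(N^{-p})$ for every $p$. A sequence is \emph{negligible} if it is $O(m^{-p})$ for every $p$, and an event is negligible if its probability is. We always take $m$ large. We write $\sigma(B)=\min_{\|z\|=1}\|Bz\|$. An \emph{isometry} is a matrix with orthonormal columns. Bases and singular vectors are chosen measurably.

Write the law of $\xi$ as $\alpha\nu+(1-\alpha)\nu'$, where $\alpha>0$ and $\nu$ has a bounded density. Under (A) take $\alpha=1$. Every entry carries a label recording the component from which it was drawn, and is called \emph{smooth} if that component is $\nu$. A row or column \emph{covers} a subspace $E$ if
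\[
  \sum_{j\text{ smooth}}|z_j|^2\ge\frac\alpha4\|z\|^2\qquad\text{for all }z\in E .
\]
Covering depends only on the labels, and is automatic under (A). Below, ``i.i.d.''\ means that the entries are independent labelled copies of $\xi$, or of $\bar\xi$.

For real entries, part (a) of the next lemma is a theorem of Rudelson and Vershynin \cite{RV15}. We adapt their Fourier argument to cover both fields and the local limit theorem.

\begin{lemma}[Marginals]\label{lem:marginal}
Let $a\in\F^p$ be an i.i.d.\ row, $D$ the coordinate projection onto its smooth entries, and $V$ a $p\times k$ isometry. There are $c,C>0$, depending only on the labelled law, such that the following hold.
\begin{itemize}
\item[\textup{(a)}] Given labels with $V^*DV\succeq\eta\,\Id$, the vector $aV$ has density at most $(C/\eta)^k$.
\item[\textup{(b)}] $\PP\{\|aV\|\le c\sqrt k\}\le2e^{-ck}$.
\item[\textup{(c)}] Fix $k$ and let the largest row norm of $V$ tend to zero. Let $\cS$ be an event determined by the labels, with $\PP(\cS)\to1$, on which $a$ covers $\ran V$. Then the density of the measure $\PP\{\cS,\ aV\in\cdot\}$ converges uniformly to the standard Gaussian density on $\F^k$.
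\end{itemize}
\end{lemma}

\begin{proof}
(a) Condition also on the nonsmooth entries, and write $DV=WP$ with $P=(V^*DV)^{1/2}$ and $W$ an isometry. It suffices to bound by $C^k$ the density of $bW$, where $b$ has independent entries of law $\nu$. Let $w_j$ be the rows of $W$ and $c_j=\|w_j\|^2$.

If some $c_j>1/4$, rotate $\F^k$ so that $w_j=(\sqrt{c_j},0,\dots,0)$. The last $k-1$ coordinates of $bW$ do not involve $b_j$, and the first has bounded density given $(b_i)_{i\ne j}$. Induction on $k$ handles this case.

Suppose that all $c_j\le1/4$. The characteristic function $\phi$ of $\nu$ lies in $L^2$ and satisfies $|\phi(\theta)|\le e^{-c\min(1,|\theta|^2)}$. Hence $\int_\F|\phi|^q\le Cq^{-d/2}$ for $q\ge2$. The characteristic function of $bW$ is $\Phi(\theta)=\prod_j\phi(w_j\theta)$. For a $k$-set $S$ put $\pi_S=|\det W_S|^2$. The Cauchy--Binet formula gives $\sum_S\pi_S=1$ and $\sum_{S\ni j}\pi_S=c_j$. Apply H\"older's inequality, the substitution $\theta\mapsto W_S\theta$, and the weighted arithmetic--geometric mean inequality, over the sets with $\pi_S>0$:
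\begin{align}
  \int_{\F^k}|\Phi|^{1/2}
  &\le\prod_S\Bigl(\int\prod_{j\in S}|\phi(w_j\theta)|^{1/(2c_j)}\,d\theta\Bigr)^{\pi_S}
  \le C^k\prod_S\Bigl(\pi_S^{-1}\prod_{j\in S}c_j\Bigr)^{d\pi_S/2}\notag\\
  &\le C^k\Bigl(\sum_S\prod_{j\in S}c_j\Bigr)^{d/2}\le C^k\Bigl(\frac{k^k}{k!}\Bigr)^{d/2}\le(Ce)^k.\label{eq:fourier}
\end{align}
Fourier inversion gives (a).

(b) By Hoeffding's inequality, $V^*DV$ has trace at least $\alpha k/2$ except with probability $e^{-\alpha^2k/2}$. In that case at least $\alpha k/4$ of its eigenvalues are at least $\alpha/4$. Apply (a) on the span of the corresponding eigenvectors, and multiply by the volume of a ball of radius $c\sqrt k$.

(c) The Fourier transforms converge pointwise by Lindeberg's theorem. Given labels in $\cS$, the characteristic function of $aV$ has modulus at most $|\Phi(P\theta)|$, and $\max_jc_j\to0$ uniformly. If $R\max_j\|w_j\|\le1$ and $\|\theta\|\ge R$, then $\sum_j\min(1,|w_j\theta|^2)\ge R^2$, so $|\Phi(\theta)|\le e^{-cR^2}$. By \eqref{eq:fourier}, $\int_{\|\theta\|\ge R}|\Phi|\le(Ce)^ke^{-cR^2/2}$. The transforms therefore converge in $L^1$.
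\end{proof}

We next show that approximate null vectors put little mass on small sets. Much finer delocalization is known for subgaussian entries \cite{NV}, but we have only two moments. Using the Hilbert--Schmidt norm in place of the operator norm is in the spirit of Livshyts \cite{Livshyts}.

\begin{lemma}[Delocalization]\label{lem:flat}
For every $\eps>0$ there is $\delta(\eps)>0$ with the following property. Let $B$ be i.i.d., with $m+O(1)$ rows and $m+O(1)$ columns. Outside a negligible event, every $z$ with $\|Bz\|\le\|z\|$ satisfies
\begin{equation}\label{eq:flat}
  \|z_S\|\le\eps\|z\|\qquad\text{whenever }|S|\le\delta(\eps)m .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\eta<1$ and $0<\delta<\eta/10$, and put $k=\lceil\eta m/10\rceil$ and $s=\lceil\delta m\rceil$. By the Marchenko--Pastur theorem \cite[Theorem 3.6]{BS}, the singular values of $B/\sqrt m$ have limiting density $\pi^{-1}\sqrt{4-u^2}$ on $[0,2]$. So the expected number of eigenvalues of $BB^*$ in $[0,\eta^2m]$ is at least $\eta m/2$. Replacing one row changes this number by at most two. By the inequalities of McDiarmid and Hoeffding, outside a negligible event there are at least $2k$ such eigenvalues, and at most $s$ rows have squared norm above $4m/\delta$.

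Fix a set $R$ of $s$ rows and a set $S$ of $s$ columns. Delete the rows in $R$. Let $B''$ consist of the columns in $S$, and $B'$ of the others. Let the columns of $U$ be orthonormal eigenvectors for the $k$ least eigenvalues of $B'B'^*$, and put $M=U^*B''$. Conditional on $B'$, Lemma \ref{lem:marginal}(b) applies to the entries of $B''$. For some $c_1>0$ and every fixed $z$ with $\|z\|\ge1/2$ it gives
\begin{equation}\label{eq:fixedz}
  \PP\{\|Mz\|\le2c_1\sqrt k\}\le2e^{-ck}.
\end{equation}
Consider the event that $\sigma(M)\le c_1\sqrt k$ and $\|M\|_{\mathrm{HS}}^2\le8m^2/\delta$. On it, let $z_0$ be a unit minimizer and let $z$ be uniform in the ball of radius $\delta^2$ about $z_0$. The mean of $\|M(z-z_0)\|^2$ is at most $\delta^4\|M\|_{\mathrm{HS}}^2/s\le8\delta^2m$. If $\delta$ is small in terms of $\eta$, half of the ball therefore satisfies $\|Mz\|\le2c_1\sqrt k$. Integrating \eqref{eq:fixedz} over $1/2\le\|z\|\le2$ shows that the event has probability at most $4(2/\delta^2)^{ds}e^{-ck}$. For small $\delta$, the union over all $R$ and $S$ is negligible.

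Outside these events, choose $R$ to contain the long rows. Then $\sigma(M)>c_1\sqrt k$ for every $S$. The spectral subspace of $BB^*$ for $[0,\eta^2m]$ contains a $k$-dimensional space of vectors vanishing on $R$, so $\|U^*B'\|\le\eta\sqrt m$. Thus $\|Bz\|\le\|z\|$ implies
\[
  c_1\sqrt k\,\|z_S\|\le\|Mz_S\|\le(1+\eta\sqrt m)\|z\|.
\]
Take $\eta$ to be a small multiple of $\eps^2$.
\end{proof}

\begin{lemma}[Rank and covering]\label{lem:cover}
Let $B$ be an i.i.d.\ $p\times p'$ matrix with $p\le p'$ and $p,p'=m+O(1)$. Let $a\in\F^{p'}$ be an independent i.i.d.\ row. Outside a negligible event, $\|B\|\le t^{-1/9}$, $\sigma(B^*)\ge t^{1/9}$, and $a$ covers $\ker B$.
\end{lemma}

\begin{proof}
The norm bound is Markov's inequality. Let $V$ be a fixed isometry with $k=O(1)$ columns whose range satisfies \eqref{eq:flat} with $\eps=1/2$, and write $\delta=\delta(1/2)$. Fewer than $\delta m$ of its rows have squared norm above $k/(\delta m)$. The other rows $v_j$ therefore satisfy $\sum v_j^*v_j\succeq\frac34\Id$. By Hoeffding's inequality, an i.i.d.\ row covers $\ran V$ with probability $1-O(e^{-cm})$.

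For each row $b_i$ of $B$, choose a unit vector $u$ in the kernel of the other rows. Outside a negligible event $b_i$ covers $\F u$, by Lemma \ref{lem:flat} and the last paragraph. Lemma \ref{lem:marginal}(a) then shows that $|b_iu|\ge\sqrt p\,t^{1/9}$ outside a negligible event. So every row is at least this far from the span of the others, which gives $\sigma(B^*)\ge t^{1/9}$. In particular $\ker B$ has bounded dimension, and the last paragraph applies to it.
\end{proof}

\section{Regularity: no nearly singular submatrix is atypical}

Let $G$ be an i.i.d.\ $n\times m$ matrix, and write $G^{(j)}$ for $G$ with column $j$ deleted. From now on \emph{$J$ always denotes a set of $r+1$ rows}. Let $x$ be a unit right singular vector for $\sigma(G)$. Let $Y$ be an $n\times(r+1)$ isometry whose range is orthogonal to the first $m-1$ left singular vectors. With $w=Y^*Gx$ we have $\|w\|=\sigma(G)$ and $Y^*G=wx^*$. Hence, for any set $I$ of rows,
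\begin{equation}\label{eq:basic}
  Y_I^*G_Iz=w\,x^*z\qquad(z\in\ker G_{I^c}).
\end{equation}
The singular value decomposition also gives
\begin{equation}\label{eq:close}
  \sigma_{m-1}(G)\dist(z,\F x)\le\|Gz\|,\qquad
  \sigma_{m-1}(G)\dist(y,\ran Y)\le\|G^*y\| .
\end{equation}
For every unit $u\in\ker G_{J^c}$ and every $I$ with $|I|\ge r+1$,
\begin{equation}\label{eq:J}
  \sigma(Y_J)\|G_Ju\|\le\sigma(G),\qquad \max_{J\subset I}\sigma(Y_J)\ge\frac{\sigma(Y_I)}{|I|}.
\end{equation}
The first inequality follows from \eqref{eq:basic}. For the second, maximize $|\det Y_J|$. If $Y_I$ has full rank, Cramer's rule gives $Y_I=BY_J$ with all $|B_{ij}|\le1$. These facts hold for any matrix with $r$ more rows than columns. We fix unit vectors $u_J\in\ker G_{J^c}$ depending only on $G_{J^c}$.

Let $\ell=\ell_m\to\infty$ be a slowly growing integer sequence, to be fixed in Lemma \ref{lem:regular}. A vector is \emph{flat} if it satisfies \eqref{eq:flat} for $\eps=1/2,1/3,\dots,1/\ell$. A subspace is flat if all its vectors are. Call $G$ \emph{regular} if $\sigma(G)\le t^{1/2}$ and the following hold.
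\begin{itemize}
\item[(R1)] $\sigma(G^{(j)})\ge t^{1/4}$ for every $j$, and $\sigma(Y_J)\ge t^{1/4}$ for every $J$.
\item[(R2)] $x$ and $\ran Y$ are flat.
\item[(R3)] If $|I|=k+r$ with $1\le k\le\ell$, then $\ker G_{I^c}$ has dimension $k$, is flat, and is covered by every row in $I$.
\item[(R4)] For every $j$, the space $\ker G^{(j)*}$ is flat and is covered by column $j$.
\end{itemize}
By interlacing, (R1) gives $\sigma_{m-1}(G)\ge t^{1/4}$. So $\F x$ and $\ran Y$ are uniquely determined, and regularity is invariant under permutations of rows and of columns.

Near singularity is so unlikely that negligible events cannot simply be discarded. We need a stronger notion. An event $\cB$ for $G$ is \emph{robustly rare} if, for every $J$ and $j$, it is contained in an event $\cB_{J,j}$ that does not depend on the values of the entries in $J\times\{j\}$, and $\max_{J,j}\PP(\cB_{J,j})$ is negligible. The event $\cB_{J,j}$ may depend on all labels.

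\begin{lemma}[Irregularity]\label{lem:regular}
If $\ell_m\to\infty$ slowly enough, the event that $\sigma(G)\le t^{1/2}$ but $G$ is not regular is robustly rare.
\end{lemma}

\begin{proof}
First let $\ell$ be fixed. Let $\cB_{J,j}$ be the event that Lemma \ref{lem:flat}, for $\eps=1/2,\dots,1/\ell$, or Lemma \ref{lem:cover} fails for one of the following matrices:
\begin{itemize}
\item the square matrices $G^{(j')}_{J^c}$ and $G^{(j)}_{J'^c}$, for all $j'$ and $J'$;
\item $G_{(I\cup J)^c}$ for $|I|\le\ell+r$, with $a$ any row in $I\cup J$;
\item the adjoint of $G$ with columns $j$ and $j'$ deleted, with $a$ given by column $j'$, for all $j'$ including $j'=j$.
\end{itemize}
There are polynomially many of these, and none contains an entry of $J\times\{j\}$. So $\cB_{J,j}$ is negligible and has the required form. By a diagonal argument this persists for some $\ell_m\to\infty$.

Suppose that $\cB_{J,j}$ fails and $\sigma(G)\le t^{1/2}$. Then $\|G_{J^c}x\|\le1$, and $\|G^{(j)*}y\|\le\|y\|$ on $\ran Y$, which gives (R2). Any $m-1$ rows of $G$ are independent, and each kernel in (R3) or (R4) lies in the kernel of a listed matrix. This gives (R3) and (R4). Next, $\sigma(G^{(j')})\ge\sigma(G^{(j')}_{J^c})\ge t^{1/9}$. Finally, a unit $y\in\ran Y$ with $\|y_{J'}\|<t^{1/4}$ would give
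\[
  \tfrac12t^{1/9}\le\bigl\|y_{J'^c}^*G^{(j)}_{J'^c}\bigr\|\le t^{1/2}+t^{1/4-1/9},
\]
which is false for small $t$. This proves (R1).
\end{proof}

The next lemma is the only place where the restrictions on $N$ in (B) are used.

\begin{lemma}[Normals meet smooth columns]\label{lem:global}
There is $C_0\ge1$ such that the following holds with probability tending to one. For every unit vector $u$ annihilated by $m-1$ rows of $A$, and every $J\subset[N]$, there is a column $j$ such that $|u_j|\ge m^{-C_0}$ and all entries in $J\times\{j\}$ are smooth.
\end{lemma}

\begin{proof}
Under (A) take $C_0=1$. Assume (B). We first claim that
\begin{equation}\label{eq:rho}
  \lim_{\eps\downarrow0}\ \sup_z\ \PP\Bigl\{\Bigl|\sum z_j\xi_j\Bigr|\le\eps\Bigr\}\le\rho(\xi),
\end{equation}
where $z$ ranges over finitely supported unit vectors. Take any sequence of such vectors, with coordinates arranged by decreasing modulus. A subsequence converges coordinatewise to some $z\in\ell^2$. By Lindeberg's theorem the sums converge in law to $\sum z_j\xi_j+(1-\|z\|^2)^{1/2}g$, with $g$ an independent standard Gaussian. This limit has no atom if $\|z\|<1$. It has none if $z$ has infinite support either, since almost surely some $\xi_j$ with $z_j\ne0$ is smooth. In the remaining case its mass at zero is at most $\rho(\xi)$. The portmanteau theorem gives \eqref{eq:rho}.

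By (B), $m/N-\rho(\xi)$ is bounded below by a positive constant. So for some $\eps>0$ and every fixed unit $v$, the probability that $m-1$ rows satisfy $|a_iv|\le\eps$ is at most $e^{-cm}$. With probability tending to one $\|A\|\le m^2$, and we work on this event. The unit vectors having at most $\sqrt m$ coordinates of modulus at least $m^{-4}$ admit an $m^{-3}$-net of size $e^{o(m)}$. By a union bound, with probability tending to one none of them is annihilated by $m-1$ rows.

Put $\eta=\alpha^{r+1}/2$ and $C_0=9/\eta$. Among the remaining unit vectors, consider those with at least $\eta m$ coordinates of modulus below $m^{-C_0}$. This set contains a $3m^{1/2-C_0}$-net of itself of size at most $2^m(3m^{C_0})^{d(1-\eta)m}$. For a net point $v$, use one smooth coordinate with $|v_j|\ge m^{-4}$ to get
\[
  \PP\{|a_iv|\le m^{3-C_0}\}\le(1-\alpha)^{\sqrt m}+Cm^{d(7-C_0)}\le m^{d(8-C_0)}.
\]
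So the probability that $m-1$ rows annihilate a vector of this set is at most
\[
  2^{N+m}(3m^{C_0})^{d(1-\eta)m}\,m^{d(8-C_0)(m-1)}=e^{O(m)}m^{-dm}\to0 .
\]
Thus every $u$ in the statement has fewer than $\eta m$ coordinates of modulus below $m^{-C_0}$. By Hoeffding's inequality, with probability tending to one every $J$ has at least $\eta m$ entirely smooth columns.
\end{proof}

Call $G$ \emph{$s$-anchored} if, for some $J$ and $j$, the entries in $J\times\{j\}$ are smooth, $|(u_J)_j|\ge m^{-C_0}$, and $\|G_Ju_J\|\le s$.

\begin{proposition}[Transfer]\label{prop:transfer}
Let $\cB$ be robustly rare. Then
\[
  \sup_{s>0}\ s^{-\beta}\,\PP\{\cB,\ G\text{ is $s$-anchored}\}
\]
is negligible. With probability tending to one, no $n$-set $T$ has both $\sigma(A_T)\le m^3t$ and $A_T\in\cB$. In particular, with probability tending to one every $A_T$ with $\sigma(A_T)\le m^3t$ is regular.
\end{proposition}

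\begin{proof}
Fix $J$ and $j$. Condition on all labels and on the entries outside $J\times\{j\}$. This determines $\cB_{J,j}$ and $u_J$. Anchoring at $(J,j)$ confines each of $r+1$ smooth entries to a ball of radius $m^{C_0}s$, which has probability at most $C(m^{C_0}s)^\beta$. Summing over $(J,j)$ proves the first claim.

On the event of Lemma \ref{lem:global}, every $A_T$ with $\sigma(A_T)\le m^3t$ is $nm^3t$-anchored, by \eqref{eq:J} with $I=T$. A union bound over $T$ and \eqref{eq:t} give the second claim. The third follows from Lemma \ref{lem:regular}.
\end{proof}

\section{First moment: a few rows and one Gaussian block}

Let $\cX(v)$ be the event that $G$ is regular and $\sigma(G)\le vt$. For a set $I$ of $k+r$ rows put $Q_I=\frac mkY_I^*Y_I$. In this section and the next, $m\to\infty$ before $k\to\infty$. Constants do not depend on $k$ unless they are written $C_k$.

\begin{lemma}[Sampling]\label{lem:sample}
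There are $\eps_k\to0$ such that the following holds for each $k$ and all large $m$. If $Y$ is an $n\times(r+1)$ isometry with flat range and $I$ is a uniformly random $(k+r)$-set, then $\EE\|Q_I-\Id\|\le\eps_k$. Moreover, a proportion at least $c$ of all sets $J$ satisfy $\sigma(Y_J)\ge c/\sqrt m$.
\end{lemma}

\begin{proof}
Fix $\eps\in\{1/2,1/3,\dots\}$ and let $\delta=\delta(\eps)$. Fewer than $\delta m$ rows of $Y$ have squared norm above $(r+1)/(\delta m)$. By flatness their squared norms sum to at most $(r+1)\eps^2$. The contribution of the other rows to each entry of $Q_I$ has variance $O(1/(\delta k))$. Since $\EE Q_I=\frac{m(k+r)}{kn}\Id$, we get $\EE\|Q_I-\Id\|\le C(\eps^2+(\delta k)^{-1/2})$. This proves the first claim. For the second, fix $k$ with $\eps_k\le1/4$. Then $\|Q_I-\Id\|\le1/2$ for at least half of the sets $I$, and each such $I$ contains a suitable $J$ by \eqref{eq:J}.
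\end{proof}

On $\cX(v)$ the rows in $J$ cover $\F u_J$. So \eqref{eq:J}, Lemma \ref{lem:marginal}(a) and \eqref{eq:t} give, for all $v,\theta>0$,
\begin{equation}\label{eq:row}
  \PP\bigl\{\cX(v),\ \sqrt m\,\sigma(Y_J)\ge\theta\ \big|\ G_{J^c}\bigr\}\le\frac{C(v/\theta)^\beta}{L}.
\end{equation}
Average over $J$ and use Lemma \ref{lem:sample}. Together with exchangeability of the rows, this yields
\begin{equation}\label{eq:upper}
  \PP(\cX(v))\le\frac{Cv^\beta}{L},\qquad
  \PP\{\cX(v),\ \|Q_I-\Id\|>\eps\}\le\frac{Cv^\beta\eps_k}{\eps L},
\end{equation}
uniformly in $v>0$.

When $\ker G_{I^c}$ has dimension $k$, let $V$ be an isometry onto it, chosen from $G_{I^c}$. Define the $(k+r)\times k$ block $H_I=G_IV$.

\begin{lemma}[Compression]\label{lem:compress}
Fix $k$ and $0<\eps\le1/2$. If $G$ is regular and $\|Q_I-\Id\|\le\eps$, then
\[
  \bigl|\sqrt{k/m}\,\sigma(H_I)-\sigma(G)\bigr|\le\eps\,\sigma(G),
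\]
and $\dist(Vz,\F x)=o(1)$ for every unit $z$ with $\|H_Iz\|=\sigma(H_I)$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $Y_I^*H_I=wx^*V$. So $\|H_I^*y\|\le\sigma(G)\|y\|/\sigma(Y_I)$ on the $(r+1)$-dimensional space $\ran Y_I$. The $(r+1)$st least eigenvalue of $H_IH_I^*$ is $\sigma(H_I)^2$. Hence $\sigma(H_I)\le\sigma(G)/\sigma(Y_I)$, and the claim about $Vz$ follows from \eqref{eq:close}. Now \eqref{eq:basic} gives $(1-o(1))\sigma(G)\le\|Y_I\|\sigma(H_I)$. The singular values of $Y_I$ lie between $\sqrt{(1-\eps)k/m}$ and $\sqrt{(1+\eps)k/m}$, which completes the proof.
\end{proof}

\begin{lemma}[Gaussian comparison]\label{lem:gauss}
Fix $k$, and let $H_0$ be a standard Gaussian $(k+r)\times k$ matrix over $\F$. As $s\to0$,
\begin{equation}\label{eq:edge}
  \PP\{\sigma(H_0)\le s\}\sim\kappa_k(\sqrt k\,s)^\beta,\qquad\text{where }\lim_{k\to\infty}\kappa_k=\kappa .
\end{equation}
Let $V$ be an $m\times k$ isometry with flat range, $B$ an i.i.d.\ $(k+r)\times m$ matrix, and $H=BV$. Let $\cS$ be an event determined by the labels, with $\PP(\cS)\to1$, on which every row of $B$ covers $\ran V$. If $s=s_m\to0$, then
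\[
  \PP\{\cS,\ H\in\mathcal D\}=\PP\{H_0\in\mathcal D\}+o(s^\beta),
\]
uniformly in $V$ and in Borel sets $\mathcal D\subset\{\sigma\le s\}$.
\end{lemma}

\begin{proof}
Put $a=\beta/2$. The eigenvalues $\mu_i$ of $\frac d2H_0^*H_0$ have joint density
\[
  S_k(a)^{-1}\prod_i\mu_i^{a-1}e^{-\mu_i}\prod_{i<j}|\mu_i-\mu_j|^d,
\]
where $S_k(a)=\prod_{j=0}^{k-1}\Gamma(a+\frac{jd}2)\Gamma(1+\frac{(j+1)d}2)/\Gamma(1+\frac d2)$; see \cite[Chapters 3 and 4]{Forrester}. Dominated convergence gives
\[
  \frac{\PP\{\sigma(H_0)\le s\}}{(ds^2/2)^a}\to\frac{kS_{k-1}(a+d)}{aS_k(a)}
  =\frac{\Gamma(a+kd/2)\,\Gamma(d/2)}{\Gamma(kd/2)\,\Gamma(a+1)\,\Gamma(a+d/2)} .
\]
Thus $\kappa_k\to(d/2)^\beta\Gamma(d/2)/(\Gamma(a+1)\Gamma(a+d/2))$. This equals $\kappa$, directly for $d=2$ and by the duplication formula for $d=1$.

On matrices whose rows have norm at most $R$, the ratio of the two densities tends to one uniformly, by Lemma \ref{lem:marginal}(c). So it suffices to show that, for each row $i$,
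\begin{equation}\label{eq:tail}
  \PP\{\cS,\ \sigma(H)\le s,\ \|H_i\|>R\}\le C_ks^\beta R^{-2}.
\end{equation}
The same bound then holds for $H_0$, which is the case of Gaussian $B$.

By \eqref{eq:J}, some $J$ satisfies $\|H_Ju\|\le(k+r)s$, with $u$ a unit kernel vector chosen from $H_{J^c}$. If $i\notin J$, condition on the rows outside $J$ and use Lemma \ref{lem:marginal}(a) and Chebyshev's inequality. If $i\in J$, condition in the same way, and split the columns into $O(1)$ groups, each carrying at most $\alpha/8$ of $\|Vu\|^2$. This is possible by flatness. One group must contribute a vector of norm at least $cR$ to $H_i$, which has probability at most $C_kR^{-2}$. On $\cS$, the smooth entries of row $i$ outside that group still carry mass at least $\alpha/8$. So $H_iu$ has bounded density given the labels and the entries in the group. The other rows of $J$ are treated as before, and \eqref{eq:tail} follows.
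\end{proof}

\begin{proposition}[First moment]\label{prop:first}
For every $v>0$, $L\,\PP(\cX(v))\to v^\beta$.
\end{proposition}

\begin{proof}
Fix $\eps\le1/2$ and a set $I$ of $k+r$ rows, and put $s=vt\sqrt{m/k}$. Apply Lemma \ref{lem:gauss} conditionally on $G_{I^c}$, with $\cS$ the event that the rows in $I$ cover $\ran V$. With \eqref{eq:upper} and Lemma \ref{lem:compress} this gives
\[
  \limsup_m L\,\PP(\cX(v))\le\frac{\kappa_k}{\kappa}(1+\eps)^\beta v^\beta+\frac{Cv^\beta\eps_k}{\eps}.
\]
Letting $k\to\infty$ and then $\eps\to0$ proves the upper bound.

For the lower bound, require also in $\cS$ that every unit vector of $\ran V$ has a coordinate of modulus at least $1/m$ in an entirely smooth column of $G_I$. If $\ran V$ is flat, this has probability tending to one. Indeed, if $D'$ projects onto the entirely smooth columns, then $V^*D'V\to\alpha^{k+r}\Id$ in probability by Chebyshev's inequality. By the proof of Lemma \ref{lem:regular}, $\ker G_{I^c}$ is flat and of dimension $k$ with probability tending to one. The event that this holds, that $\cS$ holds, and that $\sigma(H_I)\le s$ therefore has probability $(\kappa_k/\kappa+o(1))v^\beta/L$. On it $\sigma(G)\le s\le t^{1/2}$, and $G$ is $(k+r)s$-anchored by \eqref{eq:J} applied to $H_I$. Proposition \ref{prop:transfer} gives
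\[
  \liminf_m L\,\PP\{G\text{ regular},\ \sigma(H_I)\le s\}\ge\frac{\kappa_k}{\kappa}v^\beta .
\]
If also $\|Q_I-\Id\|\le\eps$, then $\cX(v/(1-\eps))$ holds by Lemma \ref{lem:compress}. It remains to prove that
\begin{equation}\label{eq:exception}
  \lim_{k\to\infty}\limsup_m L\,\PP\{G\text{ regular},\ \sigma(H_I)\le s,\ \|Q_I-\Id\|>\eps\}=0 .
\end{equation}

On this event there is a unit $z\in\ker G_{I^c}$ with $\|G_Iz\|\le s$. By flatness, at least $cm$ indices $j$ have $|z_j|\ge1/(2\sqrt m)$. Averaging over $j$, we may require this for one fixed $j$ at the cost of a constant factor. Let $g$ be column $j$, let $\widetilde Y$ be an isometry onto $\ker G^{(j)*}$, and put $\widetilde Q=\frac mk\widetilde Y_I^*\widetilde Y_I$. By (R1), every unit vector of $\ran Y$ is within $t^{1/4}$ of $\ran\widetilde Y$. Hence $\|\widetilde Q-\Id\|>\eps/2$. Moreover
\[
  z_j\widetilde Y^*g=\widetilde Y^*Gz=\widetilde Y_I^*G_Iz .
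\]
So $\widetilde Y^*g$ lies in the image under $\widetilde Y_I^*$ of the ball of radius $2\sqrt m\,s$. This ellipsoid is determined by $G^{(j)}$ and has volume $Cv^\beta(\det\widetilde Q)^{d/2}/L$. By (R4) and Lemma \ref{lem:marginal}(a), the probability in \eqref{eq:exception} is at most
\begin{equation}\label{eq:det}
  \frac{Cv^\beta}{L}\,\EE\bigl[1+\det\widetilde Q;\ \ran\widetilde Y\text{ flat of dimension }r+1,\ \|\widetilde Q-\Id\|>\eps/2\bigr].
\end{equation}
By exchangeability we may condition on $\widetilde Y$ and take $I$ uniformly at random. Then $\widetilde Q\to\Id$ in probability as $k\to\infty$, by Lemma \ref{lem:sample}. The Cauchy--Binet formula gives
\[
  \EE\det\widetilde Q=\Bigl(\frac mk\Bigr)^{r+1}\binom{k+r}{r+1}\Big/\binom n{r+1}=1+O(1/k)+o(1).
\]
Nonnegative variables that tend to $1$ in probability, and whose means tend to $1$, converge in $L^1$. So the expectation in \eqref{eq:det} tends to zero, which proves \eqref{eq:exception}.
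\end{proof}

\section{Second moment: two submatrices and their private rows}

Fix $v>0$, on which constants in this section may depend. Write $\cX_T(v)$, or simply $\cX_T$, for the event $\cX(v)$ for $A_T$. Write $x_T$ for the least right singular vector of $A_T$. Put
\[
  s=\sqrt m\,t,\qquad q=r+2\beta+2 .
\]

\subsection{Pair bounds}

We shall apply \eqref{eq:row} to rows that belong to only one of two submatrices. This requires that $Y$ is not too small on those rows.

\begin{lemma}[Mass on prescribed rows]\label{lem:mass}
If $|I|=2q$ and $s\le\theta\le1$, then
\[
  \PP\{\cX(v),\ \sqrt m\,\sigma(Y_I)\le\theta\}\le C\theta^{\beta+1}/L .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sample} and averaging, we may require at a constant cost that $\sigma(Y_J)\ge c/\sqrt m$ for one fixed $J$ disjoint from $I$. Then $\|G_Ju_J\|\le Cs$. By (R3), the space $E=\ker G_{(I\cup J)^c}$ has dimension $2q+1$ and is covered by the rows in $J$.

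Call a row in $I$ heavy if its restriction to $E$ has norm above $\theta^{-1/2}$. Given $E$, the rows in $I$ are heavy independently, each with probability at most $C\theta$. Heaviness is determined by $G_{J^c}$. By \eqref{eq:row}, the case of more than $q$ heavy rows contributes at most $C\theta^q/L$.

Otherwise let $I_0$ consist of the first $q$ rows of $I$ that are not heavy. There is $y\in\ran Y$ with $\|y\|=\sqrt m$ and $\|y_I\|\le\theta$. It satisfies $\|y^*G\|\le vs$, and $|y_i|\ge c$ for some $i\in J$. Fix this $i$ by a union bound. The space $\ker G_{(I_0\cup\{i\})^c}\subset E$ has dimension at least $q+1-r$. Choose in it, without using row $i$, a subspace $E_0$ of dimension $q-r$ orthogonal to $u_J$. For unit $z\in E_0$,
\[
  |y_i|\,|G_iz|\le|y^*Gz|+\|y_{I_0}\|\,\|G_{I_0}z\|\le vs+\sqrt{q\theta}\le C\theta^{1/2}.
\]
Row $i$ covers $E_0\oplus\F u_J\subset E$. Given all other rows, it satisfies this bound and $|G_iu_J|\le Cs$ with probability at most $Cs^d\theta^{d(q-r)/2}$, by Lemma \ref{lem:marginal}(a). Given $G_{J^c}$, the conditions on the other $r$ rows of $J$ have probability at most $Cs^{dr}$. Finally, $s^\beta=1/(\kappa L)$ and $(q-r)/2=\beta+1$.
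\end{proof}

\begin{lemma}[Two-matrix estimate]\label{lem:pair}
Suppose that $|T\setminus T'|\ge2q$. Then $\PP(\cX_T\cap\cX_{T'})\le C/L^2$. If $\cB$ is determined by $A_T$ and its labels, and $\PP(\cX_T\cap\cB)\le\eta/L$, then
\[
  L^2\,\PP(\cX_T\cap\cX_{T'}\cap\cB)\le C\bigl(\eta^{1/(\beta+1)}+s\bigr).
\]
\end{lemma}

\begin{proof}
Choose $2q$-sets $I\subset T\setminus T'$ and $I'\subset T'\setminus T$. Let $\Theta$ be the value of $\sqrt m\,\sigma(Y_I)$ for $A_T$, and $\Theta'$ that of $\sqrt m\,\sigma(Y_{I'})$ for $A_{T'}$. The rows in $I'$ are independent of $A_T$. So \eqref{eq:J} and \eqref{eq:row} give
\begin{equation}\label{eq:cond}
  \PP\{\cX_{T'},\ \Theta'\ge\theta\mid A_T\}\le C\theta^{-\beta}/L\qquad(\theta>0),
\end{equation}
where the conditioning includes labels. Use this with threshold $\Theta$, and then sum Lemma \ref{lem:mass} over dyadic ranges. For $\theta\le1$ we obtain
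\begin{align*}
  \PP\{\cX_T,\ \cX_{T'},\ \Theta\le\min(\theta,\Theta')\}
  &\le\PP\{\cX_T,\ \Theta\le s\}+\frac CL\,\EE[\Theta^{-\beta};\ \cX_T,\ s<\Theta\le\theta]\\
  &\le C(s+\theta)/L^2 .
\end{align*}
The same holds with $T$ and $T'$ exchanged. In the remaining case $\Theta'>\theta$, and \eqref{eq:cond} applies directly. Therefore
\[
  L^2\,\PP(\cX_T\cap\cX_{T'}\cap\cB)\le C(s+\theta+\eta\theta^{-\beta}).
\]
Taking $\theta=1$ and using \eqref{eq:upper} gives the first claim, and hence the second when $\eta\ge1$. For $\eta<1$ take $\theta=\eta^{1/(\beta+1)}$.
\end{proof}

\subsection{Counting pairs}

Let $U\subset[0,v]$ be a finite union of intervals, and put $\lambda(U)=\int_U\beta u^{\beta-1}\,du$. Let $Z$ be the number of $n$-sets $T$ with $\sigma(A_T)/t\in U$, and let $Z^*$ count those for which $A_T$ is also regular. Propositions \ref{prop:transfer} and \ref{prop:first} give
\begin{equation}\label{eq:mean}
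  \PP\{Z=Z^*\}\to1,\qquad \EE Z^*\to\lambda(U).
\end{equation}

\begin{proposition}[Second moment and orthogonality]\label{prop:second}
We have
\[
  \limsup_m\EE Z^*(Z^*-1)\le\lambda(U)^2 .
\]
For every $\eta>0$,
\[
  \sum_{T\ne T'}\PP\{\cX_T,\ \cX_{T'},\ |x_T^*x_{T'}|>\eta\}\to0 .
\]
\end{proposition}

\begin{proof}
There are at most $LN^{4q}$ pairs with $1\le|T\setminus T'|<2q$. For such a pair choose $i\in T'\setminus T$ and $J$ with $i\in J\subset T'$. On $\cX_{T'}$, row $i$ covers $\F u_J$, and $|a_iu_J|\le vt^{3/4}$ by (R1) and \eqref{eq:J}. Conditioning on all other rows gives $\PP(\cX_T\cap\cX_{T'})\le Ct^{3/4}/L$. These pairs contribute $O(N^{4q}t^{3/4})=o(1)$ to both sums.

Fix $k\ge2q$ and $\eps\le1/2$. There are at most $LN^{2(k+r)}=o(L^2)$ pairs with $2q\le|T\setminus T'|<k+r$. They contribute $o(1)$ by Lemma \ref{lem:pair}.

For every other pair choose $(k+r)$-sets $I\subset T\setminus T'$ and $I'\subset T'\setminus T$. By \eqref{eq:upper} and Lemma \ref{lem:pair}, we may assume $\|Q_I-\Id\|\le\eps$ for $A_T$ and $\|Q_{I'}-\Id\|\le\eps$ for $A_{T'}$. The total cost is at most $C(\eps_k/\eps)^{1/(\beta+1)}+o(1)$.

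Let $U_\eps$ be the closed $\eps v$-neighbourhood of $U$ in $[0,\infty)$. If $Z^*$ counts both $T$ and $T'$, then $\sqrt{k/m}\,\sigma(H_I)/t$ and $\sqrt{k/m}\,\sigma(H_{I'})/t$ lie in $U_\eps$, by Lemma \ref{lem:compress}. Conditional on the rows outside $I\cup I'$, the two blocks are independent. By (R3) and Lemma \ref{lem:gauss}, the probability is at most $((\kappa_k/\kappa)\lambda(U_\eps)+o(1))^2/L^2$. Sum over pairs, and let $k\to\infty$ and then $\eps\to0$. This proves the first claim.

For the second, condition on all rows outside $I$. This determines $\cX_{T'}$, $x_{T'}$ and $V$. By Lemma \ref{lem:compress}, $|x_T^*x_{T'}|>\eta$ forces $|z^*V^*x_{T'}|>\eta/2$, where $z$ is a least right singular vector of $H_I$. For $H_0$ the corresponding line is uniformly distributed and independent of the singular values. So for $H_0$ this inequality has conditional probability at most $4/(k\eta^2)$. By Lemma \ref{lem:gauss} and \eqref{eq:upper}, each pair contributes at most $(C/(k\eta^2)+o(1))/L^2$. Let $k\to\infty$.
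\end{proof}

\section{Independence: resampling on a fine grid}\label{sec:resample}

\begin{proposition}[Mixed Poisson approximation]\label{prop:mixed}
There are random variables $\Lambda_m\ge0$ such that the total variation distance between the law of $Z$ and the mixed Poisson law with parameter $\Lambda_m$ tends to zero.
\end{proposition}

\begin{proof}
Fix a large $K$. Constants below do not depend on it. Partition $\F$ into intervals or squares of side $Kt$. Let $\cG$ be generated by the labels, the values of the nonsmooth entries, and the cells containing the smooth entries. Write
\[
  A=A^0+Kt\,\Delta,\qquad A^0=\EE[A\mid\cG].
\]
Given $\cG$, the entries $\Delta_{ij}$ are independent, centered and bounded by $2$. Their real $d\times d$ conditional covariance matrices $\Sigma_{ij}$ are i.i.d. The cell averages of the density of $\nu$ converge to that density in $L^1$. So the conditional law of a smooth entry is, on average, close in total variation to the uniform law on its cell. Hence $\EE\Sigma_{ij}\to\frac\alpha{12}\Id$.

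\emph{Step 1: linearization.}
For an $n\times m$ matrix consider the condition
\begin{equation}\label{eq:cut}
  \Bigl\|\sum_{i\in I,\,j\in S}(\Sigma_{ij}-\EE\Sigma_{ij})\Bigr\|\le m^{7/4}
  \quad\text{for all row sets $I$ and column sets $S$}.
\end{equation}
Its failure is robustly rare. Indeed, $r+1$ entries change each sum by $O(1)$, and Hoeffding's inequality gives the bound $C2^{n+m}e^{-cm^{3/2}}$. Let $\Omega$ be the event that every $A_T$ with $\sigma(A_T)\le m^3t$ is regular and satisfies \eqref{eq:cut}. Put $\Omega_0=\{\PP(\Omega\mid\cG)\ge3/4\}$. By Proposition \ref{prop:transfer}, $\PP(\Omega_0)\to1$. We work on $\Omega_0$.

Let $\cC=\{T:\sigma(A^0_T)\le m^2t\}$. Since $\|A_T-A_T^0\|\le m^2t/2$, this family contains every $T$ counted by $Z$. For $T\in\cC$, let $x_T^0$ and $Y_T^0$ be the singular vector and isometry associated with $A_T^0$. With positive conditional probability $A_T$ is regular and satisfies \eqref{eq:cut}. By Weyl's inequality and \eqref{eq:close}, this has three $\cG$-measurable consequences:
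\begin{itemize}
\item $\sigma_{m-1}(A_T^0)\ge t^{1/4}/2$;
\item $x_T^0$ and the unit vectors of $\ran Y^0_T$ are within $o(1)$ of flat vectors;
\item \eqref{eq:cut} holds on the rows $T$.
\end{itemize}
In the singular bases of $A_T^0$,
\[
  A_T=\begin{pmatrix}D&b\\ B&f\end{pmatrix},\qquad f=Y_T^{0*}A_Tx_T^0,
\]
where $\|D^{-1}\|\le Ct^{-1/4}$ and the other three blocks have norm at most $2m^2t$. Testing on $(-D^{-1}b,1)$ gives $\sigma(A_T)\le\|f\|+O(m^4t^{7/4})$. A unit minimizer $(z',z_m)$ has $\|z'\|\le Cm^2t^{3/4}$, which gives the matching lower bound. Thus, uniformly over $\cC$,
\begin{equation}\label{eq:linear}
  \sigma(A_T)/t=\|w_T+K\zeta_T\|+o(1),
\end{equation}
where $w_T=Y_T^{0*}A^0_Tx_T^0/t$ is $\cG$-measurable and $\zeta_T=Y_T^{0*}\Delta_Tx_T^0$.

\emph{Step 2: only boundedly many sets matter.}
Hoeffding's inequality gives $\PP\{\|\zeta_T\|>u\mid\cG\}\le Ce^{-cu^2}$. Let $\cC_R=\{T\in\cC:\|w_T\|\le R\}$, where $R\ge C_1K$ and $C_1$ is a large constant. By \eqref{eq:linear}, any one or two given members of $\cC_R$ satisfy $\cX_T(2R)$ with conditional probability at least $1/2$. Hence \eqref{eq:upper} gives
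\[
  \EE[|\cC_R|;\Omega_0]\le CR^\beta\qquad\text{for all }R\ge C_1K .
\]
The expected number of $T\notin\cC_R$ counted by $Z$ on $\Omega_0$ is therefore at most
\[
  \sum_{i\ge0}C(2^iR)^\beta e^{-c4^iR^2/K^2}.
\]
Fix $R=R(K)$ making this at most $1/K$.

On $\cX_T(2R)$, the vector $x_T^0$ is within $o(1)$ of $\F x_T$. So the same comparison for pairs, with Proposition \ref{prop:second}, shows that the maximum of $|x_T^{0*}x^0_{T'}|$ over distinct $T,T'\in\cC_R$ tends to zero in probability. There is thus a $\cG$-measurable event $\Omega_1\subset\Omega_0$, of probability at least $1-1/K-o(1)$, on which this maximum is $o(1)$ and $|\cC_R|\le CKR^\beta$.

\emph{Step 3: the displacements are asymptotically independent.}
Work on $\Omega_1$. Take $T,T'\in\cC_R$, possibly equal, and put $x=x_T^0$, $x'=x^0_{T'}$. Take unit vectors $y\in\ran Y_T^0$ and $y'\in\ran Y^0_{T'}$, extended by zero to $\F^N$. The conditional covariance of $\re(y^*\Delta x)$ and $\re(y'^*\Delta x')$ is a sum of boundedly many expressions
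\[
  \sum_{i\in T}\sum_j(\Sigma_{ij})_{pp'}\,b_ib_j',\qquad |b_i|\le|y_iy_i'|,\quad|b_j'|\le|x_jx_j'|,
\]
with $b,b'$ real. Fix $\eps\in\{1/2,1/3,\dots\}$ and let $\delta=\delta(\eps)$. At most $\delta m$ of the $|b_i|$ exceed $1/(\delta m)$. By flatness and Cauchy--Schwarz they sum to at most $\eps+o(1)$. The same holds for $b'$. On the remaining indices, replacing $\Sigma_{ij}$ by its mean costs at most $4m^{7/4}/(\delta m)^2$, by \eqref{eq:cut}. As $\eps$ is arbitrary, the covariance equals
\[
  \tfrac\alpha{12}\re\bigl[(y^*y')(x'^*x)\bigr]+o(1).
\]
For $T\ne T'$ this is $o(1)$. The summands of $\zeta_T$ tend to zero uniformly, because $\|x_T^0\|_\infty\to0$.

Take any sequence of conditionings in $\Omega_1$, and pass to a subsequence along which $|\cC_R|$ is constant and the $w_T$ converge. By Lindeberg's theorem, $(\zeta_T)_{T\in\cC_R}$ converges to independent copies of a Gaussian vector $g\in\F^{r+1}\cong\R^\beta$ with covariance $\frac\alpha{12}\Id$. Spheres are null sets for $g$. By \eqref{eq:linear}, the conditional law of the number of $T\in\cC_R$ counted by $Z$ is therefore within $o(1)$ in total variation, uniformly on $\Omega_1$, of a sum of independent Bernoulli variables with parameters
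\[
  \pi_T=\PP_g\{\|w_T+Kg\|\in U\}\le C(v/K)^\beta .
\]
Such a sum is within $\max_T\pi_T$ in total variation of the Poisson law with the same mean \cite{BH}. Averaging over $\cG$, the law of $Z$ is within $O_v(1/K)+o(1)$ of a mixed Poisson law. Let $K$ tend to infinity slowly.
\end{proof}

\section{Proofs of the limit theorem and its phase retrieval corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U\subset[0,\infty)$ be a finite union of bounded intervals. By \eqref{eq:mean} the variables $Z$ are tight, and hence so are the $\Lambda_m$ of Proposition \ref{prop:mixed}. Along a subsequence on which $\Lambda_m$ converges in law to $\Lambda$, the count $Z^*$ converges to the mixed Poisson law with parameter $\Lambda$.

By Proposition \ref{prop:second}, $Z^*$ is bounded in $L^2$. So \eqref{eq:mean} gives $\EE\Lambda=\lambda(U)$, and Fatou's lemma gives
\[
  \EE\Lambda^2\le\liminf\EE Z^*(Z^*-1)\le\lambda(U)^2 .
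\]
Thus $\Lambda=\lambda(U)$ almost surely, and $\PP\{Z^*=0\}\to e^{-\lambda(U)}$.

By Kallenberg's criterion \cite[Proposition 16.17]{Kallenberg}, point processes converge in distribution to a simple point process once their means and void probabilities converge to those of the limit on all such $U$. Together with \eqref{eq:mean}, this shows that the points $\sigma(A_T)/t$ converge to the Poisson process of intensity $\beta u^{\beta-1}\,du$. By \eqref{eq:t}, their $\beta$th powers are the points \eqref{eq:points}. This proves the Poisson limit and \eqref{eq:law}.

Suppose instead that $\liminf\rho(\xi)N/m>1$. Then some fixed, finitely supported $z\ne0$ has $p=\PP\{\sum z_j\xi_j=0\}$ with $\liminf pN/m>1$. By the law of large numbers, at least $m+r$ rows annihilate $z$ with probability tending to one. On that event $M_{m,r}(A)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bw}]
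If $\rho(\xi)<1/2$, condition (B) holds. Theorem \ref{thm:main} for square submatrices shows that, with probability tending to one, every $m$ rows are independent. The sets $S$ with $\rank(A_S)<m$ are then those of size at most $m-1$. Adding rows does not decrease the least singular value, so $\omega(A_m)=M_{m,r}(A_m)$. Now use \eqref{eq:law} and
\[
  \binom{2m-1+r}{m+r}\sim\frac{2^{r-1}4^m}{\sqrt{\pi m}} .
\]
If $\rho(\xi)>1/2$, then with probability tending to one some $m+r$ rows fail to span. The other $m-1$ rows cannot span either, so $\omega(A_m)=0$.
\end{proof}

\section{The role of the hypotheses}

\begin{remark}[Atoms]
In \cite[Section 6]{Shmalo}, random signs are used to argue that some continuity of the entries is needed. Theorem \ref{thm:main} shows that atoms alone are no obstruction. If $\xi$ is zero with probability $p$ and Gaussian otherwise, then $\rho(\xi)=p$. The Poisson limit holds for every aspect ratio below $1/p$ and fails above it.
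\end{remark}

\begin{remark}[Unbounded densities]
The restriction $N_m=O(m)$ in \textup{(B)} cannot be dropped. Given any sequence with $N_m/m\to\infty$, choose a standardized density so concentrated near zero that $\PP\{|\xi|\le t_m/m\}\ge2n/N_m$ for all large $m$. With probability tending to one, the first column then has $n$ entries of modulus at most $t_m/m$. Hence $M_{m,r}(A_m)/t_m\to0$ in probability.
\end{remark}

\begin{remark}[What is not proved]
The argument needs an absolutely continuous component. It does not treat purely singular laws, such as random signs with aspect ratio below $2$. It also leaves out the critical ratio $1/\rho(\xi)$, bounded $N_m-m$, and the growing surplus considered at logarithmic scale in \cite{WHY}, and it gives no rate of convergence. The Balan--Wang conjecture for arbitrary deterministic matrices is not settled here.
\end{remark}

\end{document}
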